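\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand\norm[1]{\lVert#1\rVert}

\begin{document}
\title{Infinitely Many Limit Cycles for Cyclic Negative Feedback Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dulac's finiteness theorem is shown to fail for monotone cyclic feedback systems, although they have the Poincar\'e--Bendixson property. In every dimension $n\ge4$ we construct a cubic system with negative feedback on $\R^n$, and a quadratic one on a convex domain, with infinitely many hyperbolic attracting periodic orbits in a bounded set. The same is proved for a polynomial scalar delay equation with monotone negative feedback. In both settings the phenomenon occurs in an open set of three-parameter families. We further construct a polynomial scalar parabolic equation on the circle with infinitely many hyperbolic periodic orbits in a bounded set.
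\end{abstract}

\section{Introduction}
Many biological clocks are built from a ring of components, each regulating the next, with an overall inhibitory effect. The standard model of such a ring is
\begin{equation}\label{ode}
\dot x_i=f_i(x_i,x_{i-1}),\qquad 1\le i\le n,\quad x_0=x_n,
\end{equation}
with the negative feedback condition
\begin{equation}\label{sign}
\frac{\partial f_1}{\partial x_n}<0,\qquad \frac{\partial f_i}{\partial x_{i-1}}>0\quad(2\le i\le n).
\end{equation}
Mallet-Paret and Smith \cite{MS} proved the Poincar\'e--Bendixson theorem for these monotone cyclic feedback systems, by means of an integer-valued Lyapunov function. That theorem also holds for the delay equation
\begin{equation}\label{dde}
\dot x(t)=f(x(t),x(t-\tau)),\qquad \partial_2f<0,
\end{equation}
by Mallet-Paret and Sell \cite{MSe2}, and for the parabolic equation
\begin{equation}\label{pde}
w_t=w_{xx}+f(x,w,w_x),\qquad x\in S^1,
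\end{equation}
by Fiedler and Mallet-Paret \cite{FM}. The resemblance to planar flows extends to connecting orbits. Stable and unstable manifolds of hyperbolic periodic orbits always meet transversely, as was shown by Wang and Zhou \cite{WZ} for \eqref{ode}--\eqref{sign} and by Czaja and Rocha \cite{CR} for \eqref{pde}.

These results describe the limit sets and how they are connected, but not how many oscillations can coexist. In the plane this is Dulac's problem, and by the theorem of \'Ecalle \cite{Ec} and Ilyashenko \cite{Il} a polynomial vector field has finitely many limit cycles. Recent preprints give a bound in terms of the degree \cite{O}, and a uniform bound in generic smooth families with compact base \cite{Gu}, which is the Hilbert--Arnold problem. In higher dimensions a horseshoe already produces infinitely many periodic orbits. Since \eqref{ode}--\eqref{sign}, \eqref{dde} and \eqref{pde} admit no horseshoes, they are the natural classes in which to look for finiteness beyond the plane.

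In this paper, we show that finiteness fails in all three classes (see Theorem \ref{main}). For \eqref{ode}--\eqref{sign} it fails in every dimension $n\ge4$, with degree three on $\R^n$ and with degree two on a convex domain. For \eqref{ode} and \eqref{dde}, infinitely many of the cycles are attracting, and the analogue of the Hilbert--Arnold statement fails with three parameters (see Theorem \ref{families}).

The cycles accumulate on a homoclinic loop whose saddle has real leading eigenvalues $\pm\lambda$. When the contributions of these two eigenvalues cancel, the next pair, which is complex, makes the displacement function oscillate. The closest earlier work is that of Bobie\'nski and \.Zo\l\k{a}dek \cite{BZ}. They obtained infinitely many limit cycles at a separatrix loop by perturbing a polynomial field with an invariant Hamiltonian plane, and the use of oscillating normal modes for this purpose is due to them. Their problem imposes no feedback structure. For delay equations, Vas \cite{Vas} obtained infinitely many stable periodic orbits with a Lipschitz nonlinearity. We know of no earlier analytic example in the three classes with infinitely many isolated periodic orbits in a bounded set.

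Our analysis near the loop is a version of Lin's method \cite{Lin}; see \cite{CDF} for resonant loops. We also use the embedding of planar fields into \eqref{pde} found by Sandstede and Fiedler \cite{SF}, and a discrete counterpart of it. The main task is to achieve the cancellation within each class, while making sure that the complex pair does contribute. For \eqref{ode} we do so in low degree by continuing the system to complex parameters until two eigenvalues collide. For \eqref{dde} we prescribe both the loop and its adjoint solution, and recover the equation from them.

The paper is organized as follows. In section 2, we give a criterion for infinitely many hyperbolic cycles which applies to all three equations, and study its persistence. In section 3, we construct equations that satisfy it.

\section{Periodic orbits near a balanced loop}
In this section, $f$ is smooth and $0$ is an equilibrium. We write each of the three equations as
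\begin{equation}\label{abs}
\cA u=N(u),\qquad N:E\to F,\quad N(0)=0,\quad DN(0)=0,
\end{equation}
where $\cA u=0$ is the linearization at $0$. For \eqref{ode}, $E=F=\R^n$. For \eqref{dde}, $u(t)=(x(t),x(t-\tau))$, $E=\R^2$ and $F=\R$. For \eqref{pde}, we take $S^1=\R/2l\mathbb Z$ and assume
\begin{equation}\label{sym}
f(x+l,-w,-p)=-f(x,w,p).
\end{equation}
Then $E\subset H^2$ and $F\subset H^1$ consist of the \emph{antiperiodic} functions, $w(x+l)=-w(x)$, and the characteristic roots are the eigenvalues on this subspace. We assume:
\begin{itemize}
\item[(H1)] There are $0<\lambda<\nu<\gamma<\frac32\lambda$ and $\beta>0$ such that the characteristic roots with real part $\ge-\gamma$ are $\lambda_u=\lambda$, $\lambda_s=-\lambda$, $z=-\nu+i\beta$ and $\bar z$, all simple.
\item[(H2)] There is a solution $q\not\equiv0$ with $q(t)\to0$ as $t\to\pm\infty$.
\end{itemize}
For \eqref{ode} and \eqref{dde}, the feedback signs are only required near the closure of the orbit of $q$.

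We recall some standard linear theory (see \cite{HL,He}). For bounded or slowly growing functions, $\cA v=h$ is understood as $v=G*h$. The Green function $G(t):F\to E$ is compact for $t\neq0$, and
\begin{equation}\label{green}
G(t)=1_{t>0}\sum_{\kappa=\lambda_s,z,\bar z}e^{\kappa t}e_\kappa\ell_\kappa-1_{t<0}\,e^{\lambda t}e_u\ell_u+G_1(t),\qquad \int e^{\gamma|t|}\norm{G_1}dt<\infty.
\end{equation}
Here $e_\kappa$ and $\ell_\kappa$ are right and left eigenvectors, and the indices $u,s$ stand for $\lambda_u,\lambda_s$. The adjoint of the variational equation along $q$ has, up to a factor, one solution $\psi\not\equiv0$ that is bounded as $t\to+\infty$. It annihilates $\dot q$, so it decays at $-\infty$ too. The functions $q,\dot q,\psi$ are $O(e^{-\lambda'|t|})$ for every $\lambda'<\lambda$.

Fix $\theta\in(\frac23\gamma,\lambda)$. Let $\cC_\eta$ be the space of continuous functions with finite norm $\norm{v}_\eta=\sup e^{-\eta|t|}|v(t)|$, and put
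\[
\cL v=\cA v-DN(q)v,\qquad \Psi(h)=\int_\R\psi\, h\,dt .
\]
Then $\Psi$ is bounded on $\cC_\theta$. We fix a smooth $\varphi$ of compact support with $\Psi(\varphi)=1$. After a time shift, $q(0)\ne0$ and $\dot q(0)\neq0$, and we fix a linear functional $\pi(v)$ of $v(0)$ with $\pi(\dot q)=1$. For $\kappa=\lambda_u,\lambda_s,z$, let
\begin{equation}\label{CD}
C_\kappa=\int_\R e^{-\kappa t}\ell_\kappa N(q)\,dt,\qquad D_\kappa=\Psi\big(e^{\kappa t}DN(q)e_\kappa\big).
\end{equation}

\begin{definition}
{\rm Assume (H1) and (H2). The loop $q$ is \emph{balanced} if $C_sD_s=C_uD_u\neq0$. It is \emph{spiral} if $C_zD_z\neq0$.}
\end{definition}

\begin{lemma}\label{basic}
\emph{(i)} For all $t\in\R$,
\[
q(t)=C_se^{-\lambda t}e_s+2\re(C_ze^{zt}e_z)+O(e^{-\gamma t}),\qquad q(t)=-C_ue^{\lambda t}e_u+O(e^{\gamma t}),
\]
and both expansions may be differentiated once.

\emph{(ii)} If $|\eta|\le\theta$ and $h\in\cC_\eta$, then $\cL v=h+b\varphi$, $\pi(v)=0$ has a unique solution $(v,b)$ with $v\in\cC_\eta$. It depends boundedly on $h$, and $b=-\Psi(h)$.
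\end{lemma}
\begin{proof}
For (i), insert \eqref{green} into $q=G*N(q)$ and $\dot q=G*(DN(q)\dot q)$, and use $2\theta>\gamma$. This gives the first expansion for $t\ge0$ and the second for $t\le0$. On the other half-line each is trivial.

For (ii), the map $h\mapsto DN(q)(G*h)$ is compact on $\cC_\eta$, by the Arzel\`a--Ascoli theorem and the decay of $DN(q)$. So $\cL$ is Fredholm of index zero. There is only one unstable root, hence its kernel is spanned by $\dot q$. Its range lies in $\ker\Psi$ and therefore equals $\ker\Psi$.
\end{proof}

\begin{proposition}\label{criterion}
If $q$ is balanced and spiral, then hyperbolic periodic orbits $\Gamma_j$, $j\ge j_0$, converge to the closure of its orbit. Their least periods are $L_j=\pi j/\beta+{\rm const}+o(1)$. Their unstable dimensions (the numbers of multipliers outside the unit circle) alternate between $0$ and $1$ for \eqref{ode} and \eqref{dde}. For \eqref{pde}, on the space of all functions on $S^1$, they alternate between $1$ and $2$.
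\end{proposition}

Before proving this proposition, we need two lemmas. The first is the known Floquet theory of the three equations; see \cite{MS,WZ}, \cite{MSe1} and \cite{AF}, respectively. Let $Z$ be the integer-valued Lyapunov function. For \eqref{ode}, it counts the sign changes in $(x_1,\dots,x_n,-x_1)$. For \eqref{dde}, it counts the sign changes on $[t-\tau,t]$, rounded up to an odd number. For \eqref{pde}, it counts the sign changes on $S^1$.

\begin{lemma}\label{floquet}
For the variational equation along a periodic orbit, $Z$ is constant on the nonzero real Floquet solutions that belong to the multipliers of a given modulus. A larger value of $Z$ corresponds to a strictly smaller modulus. Each value of $Z$ carries at most two multipliers, counted with algebraic multiplicity. For \eqref{pde}, the value $0$ carries exactly one.
\end{lemma}

For large $L$ and complex $\mu$ with $|\mu-1|\le\frac12$, let $X_{L,\mu}$ be the space of continuous functions with $v(t+L)=\mu v(t)$. Its norm $\norm{\cdot}$ is the maximum over $I=[-L/2,L/2]$. For a decaying function $y$, put
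\[
y_k=y(\cdot+kL),\qquad y^\mu=\sum_{k\in\mathbb Z}\mu^{-k}y_k\in X_{L,\mu},
\]
and let $p=q^1$. All estimates below are uniform in $L$ and $\mu$.

\begin{lemma}\label{uniform}
Let $u\in X_{L,1}$ with $\norm{u-p}=O(e^{-\theta L})$. For $L$ large and $h\in X_{L,\mu}$, the problem
\[
\cA v-DN(u)v=h+b\varphi^\mu,\qquad\pi(v)=0,\qquad v\in X_{L,\mu},
\]
has a unique solution. It satisfies $\norm v+|b|=O(\norm h)$ and $b=-\Psi(h)+O(e^{-\theta L}\norm h)$.
\end{lemma}
\begin{proof}
Suppose that the first estimate fails. Then there are solutions with $L_j\to\infty$, $\norm{v_j}+|b_j|=1$ and $\norm{h_j}\to0$. For $t_j\in I$ one has $|v_j(t_j+t)|\le2^{1+|t|/L_j}$. By the integral equation, such translates are precompact for locally uniform convergence, and we may pass to the limit in that equation.

With $t_j=0$, any limit is a bounded solution of $\cL v=b\varphi$, $\pi(v)=0$. By Lemma \ref{basic}, $b_j\to0$ and $v_j\to0$ locally. So the points $t_j\in I$ where $|v_j|$ is maximal satisfy $|t_j|\to\infty$. Translating by $t_j$, we obtain a nonzero bounded solution of $\cA v=0$, which contradicts (H1). This proves the first estimate. Since $G*$ is compact on $X_{L,\mu}$, the problem has index zero and is uniquely solvable.

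Finally, apply $\Psi$ to $\cL v=h+(DN(u)-DN(q))v+b\varphi^\mu$. We have $|u-q|\le C\min\{1,e^{-\theta(L-|t|)}\}$ on $\R$. Hence $(DN(u)-DN(q))v$ and $b(\varphi^\mu-\varphi)$ are $O(e^{-\theta L}\norm h)$ in $\cC_\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $m=C_sD_s=C_uD_u$, $m_z=C_zD_z$ and $M_\pm(L)=\Psi(DN(q)q_{\pm1})$. By Lemma \ref{basic}(i),
\begin{equation}\label{M}
M_+=me^{-\lambda L}+2\re(m_ze^{zL})+O(e^{-\gamma L}),\qquad M_-=-me^{-\lambda L}+O(e^{-\gamma L}),
\end{equation}
and these expansions may be differentiated once in $L$.

We first construct the orbits. Let $R=N(p)-\sum_kN(q_k)$. On $I$, Taylor's formula gives
\[
R=DN(q)(q_1+q_{-1})+O(e^{-2\theta(L-|t|)}).
\]
Both $R$ and $DN(q)q_{\pm1}$ are $O(e^{-\theta L})$ on $\R$. Treating $I$ and its complement separately, we get
\begin{equation}\label{R}
\norm{R-DN(q)(q_1+q_{-1})}_\theta=O(e^{-3\theta L/2})=O(e^{-\gamma L}).
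\end{equation}
For $u=p+v$, the equation $\cA u=N(u)+b\varphi^1$ reads
\[
\cA v-DN(p)v=R+O(|v|^2)+b\varphi^1 .
\]
By Lemma \ref{uniform} and the contraction principle, it has a unique small solution $v\in X_{L,1}$ with $\pi(v)=0$, and $\norm v=O(e^{-\theta L})$. Uniqueness and compactness show that $b=b(L)$ is continuous. By Lemma \ref{uniform}, \eqref{R} and \eqref{M},
\[
b(L)=-M_+-M_-+O(e^{-\gamma L})=-2e^{-\nu L}\big(\re(m_ze^{i\beta L})+o(1)\big).
\]
Thus $b$ has zeros $L_j$ with $\beta L_j+\arg m_z=(j+\frac12)\pi+o(1)$, and each gives a periodic solution $u$. Its least period is $L_j$. Otherwise it would have a period in $[L_j/4,L_j/2]$, where $u$ is small, whereas $u(0)\to q(0)\ne0$.

We now fix $L=L_j$ and look for a second multiplier near $1$. For $\xi=(\dot q)^\mu+v$, the equation $\cA\xi-DN(u)\xi=B\varphi^\mu$ reads
\[
\cA v-DN(u)v=h_\mu+B\varphi^\mu,\qquad h_\mu=\sum_k\mu^{-k}\big(DN(u)-DN(q_k)\big)\dot q_k .
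\]
Here $\norm{h_\mu}=O(e^{-\theta L})$. Lemma \ref{uniform} gives $v=O(e^{-\theta L})$ and $B=B(\mu)$. The function $B$ is real for real $\mu$. It is holomorphic, as one sees by writing $v=\mu^{t/L}\tilde v$ with $\tilde v$ periodic. Uniqueness in Lemma \ref{uniform} shows first that $\pi(\dot u)\ne0$, and then that for $\mu=1$ the solution $\xi$ is a multiple of $\dot u$ and $B(1)=0$.

As in \eqref{R}, we have in $\cC_\theta$
\[
h_\mu=(DN(u)-DN(q))\dot q+DN(q)(\mu^{-1}\dot q_1+\mu\dot q_{-1})+O(e^{-\gamma L}).
\]
The first term does not depend on $\mu$. Applying $\Psi$ and subtracting the value at $\mu=1$ yields
\[
B(\mu)=(\mu-1)(\mu^{-1}M_+'+M_-')+O(e^{-\gamma L}).
\]
The remainder is holomorphic and vanishes at $1$. By the Schwarz lemma and \eqref{M},
\[
\frac{\mu B(\mu)}{\mu-1}=(\mu-1)\lambda me^{-\lambda L}+2\re(zm_ze^{zL})+O(e^{-\gamma L}).
\]
By the intermediate value theorem, $B$ has a real zero
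\[
\mu_j=1+\frac{2\beta|m_z|}{\lambda m}\big((-1)^j+o(1)\big)e^{-(\nu-\lambda)L_j}.
\]
So $\mu_j\neq1$ is a multiplier, and $\mu_j-1$ alternates in sign.

The Floquet solutions $\xi$ for $1$ and for $\mu_j$ converge locally to $\dot q$ as $j\to\infty$. For very negative $t$, the direction of $\dot q(t)$ is close to that of $e_u$. For \eqref{dde} this mode has one sign. For \eqref{ode} it has $Z=1$ throughout a neighborhood, and for \eqref{pde} it has exactly two zeros, both simple, being the leading antiperiodic mode. Hence both Floquet solutions have $Z=1$ for \eqref{ode} and \eqref{dde}, and $Z=2$ for \eqref{pde}. By Lemma \ref{floquet}, all other multipliers lie strictly inside the unit circle, except for one multiplier of \eqref{pde}, which lies strictly outside.
\end{proof}

We next let the nonlinearity vary. Let $f_0$ have a balanced loop. Let $\mathcal F$ be the Banach space of $C^6$ nonlinearities of the same form, on a compact box around the loop, for which $0$ is an equilibrium; for \eqref{pde} we also require \eqref{sym}. For $f=f_0+g$ near $f_0$, Lemma \ref{basic}(ii) and the implicit function theorem give a unique $(q_f,S(f))\in\cC_{-\theta}\times\R$ near $(q,0)$ with
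\[
\cA q_f=N(q_f)+g(q_f)+S(f)\varphi,\qquad\pi(q_f-q)=0 .
\]
Moreover, $DS(f_0)g=-\Psi(g(q))$.

The problem in Lemma \ref{basic}(ii) remains uniquely solvable in $\cC_\theta$ for the linearization at $q_f$, and we define $\Psi_f(h)=-b$. If $S(f)=0$, then $q_f$ is a loop and $\Psi_f$ is given by its adjoint solution. The simple roots $\lambda_u,\lambda_s,z$ and their eigenvectors depend smoothly on $f$. Thus \eqref{CD}, with $q_f$, $\Psi_f$ and the nonlinear part of $f$, defines $C^1$ functions on a neighborhood of $f_0$ in $\mathcal F$. Put
\[
\Theta(f)=\big(S,\ \lambda_u+\lambda_s,\ C_sD_s-C_uD_u\big)\in\R^3 .
\]
Every zero of $\Theta$ near $f_0$ has a balanced loop. We call the loop of $f_0$ \emph{regular} if $D\Theta(f_0)$ is onto. A different normalization of $\psi$ multiplies all $D_\kappa$ by a common nonzero factor, and affects none of these notions.

\begin{lemma}\label{persist}
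Let $f_0$ have a regular, balanced, spiral loop. Let $f_\alpha$, with $\alpha$ in a small ball of $\R^3$, be a family in $\mathcal F$ for which $\alpha\mapsto\Theta(f_\alpha)$ has invertible derivative at $0$. Then every family that is $C^1$-close to $\alpha\mapsto f_\alpha$ has a member with a regular, balanced, spiral loop.
\end{lemma}
\begin{proof}
The nondegenerate zero of $\Theta$ persists, and the remaining conditions are open.
\end{proof}

\begin{lemma}\label{plane}
Assume (H1) and (H2) for \eqref{ode} or \eqref{pde}. Suppose that $P={\rm span}\{e_u,e_s\}$ is invariant and contains $q$, and let $X$ be the vector field on $P$. Then $C_uD_u\neq0$ and
\[
\frac{C_sD_s}{C_uD_u}=\exp\int_\R{\rm div}X(q)\,dt .
\]
\end{lemma}
\begin{proof}
The adjoint equation gives
\begin{equation}\label{limits}
D_\kappa=\lim_{t\to-\infty}e^{\kappa t}\psi(t)e_\kappa-\lim_{t\to+\infty}e^{\kappa t}\psi(t)e_\kappa .
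\end{equation}
The restriction of $\psi$ to $P$ is a bounded adjoint solution for $X$. It is nonzero, because the direction of $\psi$ tends to that of $\ell_u$ at $+\infty$. So it equals $\omega(t)\det(\dot q,\cdot)$, where $\dot\omega=-\omega\,{\rm div}X$ and $\det(e_u,e_s)=1$. By Lemma \ref{basic}(i), $D_s=-\lambda C_u\omega(-\infty)$ and $D_u=-\lambda C_s\omega(+\infty)$. Finally, $C_uC_s\neq0$ for a loop of a planar saddle.
\end{proof}

\section{Infinitely many limit cycles}
Our main result is the following.

\begin{theorem}\label{main}
There exist equations of each of the following kinds with infinitely many hyperbolic periodic orbits in a bounded set:
\begin{itemize}
\item[\emph{(i)}] for every $n\ge4$, a polynomial system \eqref{ode} of degree three that satisfies \eqref{sign} on all of $\R^n$;
\item[\emph{(ii)}] for every $n\ge4$, a polynomial system \eqref{ode} of degree two that satisfies \eqref{sign} on an open convex set containing the closure of these orbits;
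\item[\emph{(iii)}] an equation \eqref{dde} with $f$ polynomial and $\partial_2f<0$ on all of $\R^2$;
\item[\emph{(iv)}] an equation \eqref{pde} on $\R/2\pi\mathbb Z$ with $f$ polynomial in $\cos x$, $\sin x$, $w$ and $w_x$.
\end{itemize}
In \emph{(i)--(iii)}, infinitely many of these orbits are attracting.
\end{theorem}

By Proposition \ref{criterion}, it suffices to find a balanced spiral loop in each case. This is done in Propositions \ref{podes}, \ref{pdde} and \ref{ppde}.

We begin with \eqref{ode}. Let $\rho=(\rho_1,\dots,\rho_n)$, $\rho_0=\rho_n$, where $\rho_i\ne0$ and $\rho_i\ne\rho_{i-1}$ for all $i$. Given a planar field $X=(X_1,X_2)$, define
\begin{equation}\label{lift}
f_i(x_i,x_{i-1})=X_1(u,v)+\rho_iX_2(u,v),\quad\text{where } x_i=u+\rho_iv,\ \ x_{i-1}=u+\rho_{i-1}v .
\end{equation}
This is a cyclic system of the same degree as $X$. With $\mathbf 1=(1,\dots,1)$, the plane $P=\{u\mathbf 1+v\rho\}$ is invariant and carries the field $X$. We take
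\[
X=(-H_v,H_u),\qquad H=-uv+c(u,v),
\]
where $c$ is a form of degree $k$: either $c=u^4+v^4$, or $c=(u+v)^2(u+\sigma v)$ with $\sigma>0$. The part of $\{H=0\}$ in the open first quadrant is a loop. In terms of $s=v/u$, it is given by
\begin{equation}\label{loop}
u^{k-2}=s/c(1,s),\qquad s=e^{(k-2)t}.
\end{equation}
The linear part $A$ of \eqref{lift} and its characteristic polynomial are
\begin{equation}\label{char}
(Ax)_i=x_i+d_i(x_{i-1}-x_i),\qquad \chi(\kappa)=\prod_i(\kappa-1+d_i)-\prod_id_i,
\end{equation}
where $d_i=2\rho_i/(\rho_i-\rho_{i-1})$. Note that $A\mathbf 1=\mathbf 1$ and $A\rho=-\rho$.

\begin{lemma}\label{base}
Let $n\ge4$. There are a real vector $\rho^0$ and a number $\sigma$ such that, for both forms $c$ and all real $\rho$ near $\rho^0$, the loop \eqref{loop} of \eqref{lift} is balanced. Moreover, $\Theta$ has invertible derivative at $\alpha=0$ on the family obtained by inserting into \eqref{lift} the fields
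\[
X_\alpha=X+\Big(\alpha_0u+\frac{\alpha_1u^{k-1}}{k-1}+\frac{\alpha_2u^{k-2}v}{k-2},\ 0\Big).
\]
Condition \eqref{sign} holds on $\R^n$ if $k=4$, and on an open convex set containing the closed loop if $k=3$. This remains true for all nearby cyclic systems of degree $k-1$.
\end{lemma}
\begin{proof}
Take $\rho^0_i=r^{-i}$ with $r>0$ small. Under the substitution $\kappa=-1+2r(\zeta-1)/(1-r)$, the equation $\chi(\kappa)=0$ becomes
\[
\zeta^{n-1}\Big(r^{n-1}+\frac{(1-r^{n-1})(1-r\zeta)}{1-r}\Big)=1 .
\]
As $r\to0$, it has $n-1$ simple solutions tending to the roots of $\zeta^{n-1}=1$. Together with $\kappa=1$ they give all the eigenvalues. The solution $\zeta=1$ gives $\kappa=-1$. Among the others, the two near $e^{\pm2\pi i/(n-1)}$ have strictly the largest real part, and they are not real since $n\ge4$. Thus (H1) holds with $\lambda=1$ and $\nu=1+O(r)$. We fix such an $r$. By Lemma \ref{plane}, the loop is balanced.

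Let $\delta={\rm div}X_\alpha=\alpha_0+u^{k-2}(\alpha_1+\alpha_2s)$. Since $\psi|_P$ is a multiple of $dH$, Green's theorem shows that $DS$ is a nonzero multiple of $\iint\delta\,du\,dv$, taken over the inside of the loop. Also $\lambda_u+\lambda_s=\alpha_0$. So the first two components of $\Theta$ vanish along a smooth curve of parameters. On this curve the loop stays in $P$, which contains the unstable manifold of $0$. By Lemma \ref{plane}, the derivative of the third component along the curve is a nonzero multiple of $\int\delta\,dt$. In view of \eqref{loop}, the derivative of $\Theta$ is therefore invertible if $I_1/I_0\neq J_1/J_0$, where
\[
I_j=\int_0^\infty\frac{s^j\,ds}{c(1,s)},\qquad J_j=\int_0^\infty s^j\Big(\frac{s}{c(1,s)}\Big)^{k/(k-2)}ds .
\]
For $k=4$ the two ratios are $1/\sqrt2$ and $2\sqrt2/\pi$. For $k=3$ they are analytic in $\sigma>0$, and tend to $\infty$ and $4$ as $\sigma\to0$. Hence they differ for some $\sigma$ arbitrarily close to $1$.

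Finally, with $\xi_i=(-\rho_i,1)$, differentiation of \eqref{lift} gives
\[
(\rho_i-\rho_{i-1})\frac{\partial f_i}{\partial x_{i-1}}=2\rho_i+D^2c(\xi_i,\xi_i).
\]
The factor $\rho_i-\rho_{i-1}$ is negative only for $i=1$. For $k=4$ the right side is $2\rho_i+12(\rho_i^2u^2+v^2)$, which dominates every quadratic polynomial with small coefficients. For $k=3$ and $\sigma=1$ it is $2\rho_i+6(u+v)(1-\rho_i)^2$. It is thus positive on the closed loop for $\sigma$ near $1$. Since it is affine, the set on which \eqref{sign} holds is convex.
\end{proof}

This loop lies in $P$, so $C_z=0$. One linear term suffices to make it spiral.

\begin{proposition}\label{podes}
For $n\ge4$, there are systems as in Theorem \ref{main}(i) and (ii) with a regular, balanced, spiral loop.
\end{proposition}
\begin{proof}
Add $\varepsilon x_1$ to $f_1$ in the family of Lemma \ref{base}. The implicit function theorem gives a $C^1$ function $\alpha(\varepsilon)$, with $\alpha(0)=0$, along which $\Theta=0$. It suffices to find $\rho$ near $\rho^0$ for which $D_z$ and $C'=dC_z/d\varepsilon$ are both nonzero at $\varepsilon=0$.

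By \eqref{char}, the right and left eigenvectors $e,\ell$ for $z$ satisfy
\[
(z-1+d_i)e_i=d_ie_{i-1},\qquad(z-1+d_i)\ell_i=d_{i+1}\ell_{i+1}.
\]
All factors here are nonzero, so each eigenvector is unique up to scale and has no zero entry. We normalize $e_1=\rho_1$, $\ell_1=1$ and $\psi|_P=dH$; this changes $D_z$ and $C'$ only by nonzero factors. Note that $\ell$ vanishes on $P$.

Let $y$ be the class of $\partial_\varepsilon q$ modulo $P$. The terms in $\alpha$ are tangent to $P$ along $P$. So $y$ is the bounded solution of
\begin{equation}\label{normal}
\dot y=Df(q)y+(u+\rho_1v,0,\dots,0)\mod P .
\end{equation}
Differentiating $\ell(A-z)=0$ in $\varepsilon$ gives $\ell'\mathbf 1=1/(z-1)$ and $\ell'\rho=\rho_1/(z+1)$. Since $N(q)=(\dot u-u)\mathbf 1+(\dot v+v)\rho$, we obtain from \eqref{CD}
\begin{equation}\label{Cprime}
\begin{split}
C'&=\int_\R e^{-zt}\Big(\ell\, DN(q)y+\frac{\dot u-u}{z-1}+\frac{\rho_1(\dot v+v)}{z+1}\Big)dt,\\
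D_z&=\int_\R e^{zt}\psi\, DN(q)e\,dt .
\end{split}
\end{equation}

We now continue these expressions to complex $\rho$, keeping the planar loop $(u,v)$ fixed. Start from the polynomial $\chi$ of $\rho^0$, and let $\Pi=\prod d_i\neq0$. Move the single root $z$ along the segment to $-1$, leaving $\Pi$ and all other roots fixed. Factor $\chi+\Pi=\prod(\kappa-1+d_i)$ continuously along this path. From $\chi(\pm1)=0$ we get $\prod d_i=\prod(d_i-2)=\Pi$. So the numbers $\rho_{i-1}/\rho_i=1-2/d_i$ differ from $0$ and $1$ and have product $1$. They define a continuous path of admissible vectors $\rho\in\C^n$ starting at $\rho^0$. The root $z$ is simple except at the endpoint.

Along the whole path, the eigenvalues of $A$ on $\C^n/P$ have real part at most $-1$, and $DN(q)=O(e^{-|t|})$. So the variational equation on $\C^n/P$ contracts at every rate less than $1$. Consequently \eqref{normal} has a unique bounded solution $y$. Likewise $dH$ has a unique extension to a bounded adjoint solution $\psi$, since two extensions differ by a functional on $\C^n/P$. Near the path, $y$ and $\psi$ are holomorphic in $\rho$ and uniformly $O(e^{-\theta|t|})$. As $|\re z|<2\theta$, the expressions \eqref{Cprime} are holomorphic in $\rho$ near each point of the path other than the endpoint.

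As $z\to-1$, the vector $\ell$ stays bounded, and $e\to\rho$ by uniqueness of the eigenvector. Since $DN(q)$ preserves $P$, it follows that
\[
D_z\to\lim_{t\to-\infty}e^{-t}H_v(u,v)\neq0,\qquad (z+1)C'\to\rho_1\lim_{t\to+\infty}e^tv(t)\neq0 .
\]
By analytic continuation along the path, neither function vanishes identically near $\rho^0$. Hence their product is nonzero at real vectors $\rho$ arbitrarily close to $\rho^0$.
\end{proof}

For the delay equation we have no invariant plane at our disposal, and we construct $q$ and $\psi$ directly.

\begin{proposition}\label{pdde}
There is an equation as in Theorem \ref{main}(iii) with a regular, balanced, spiral loop.
\end{proposition}
\begin{proof}
\emph{The linear part.} Let $a_0=\coth\tau$ and $b_0=1/\sinh\tau$. The equation $\dot x=a_0x-b_0x(t-\tau)$ has characteristic function $\Delta(\kappa)=\kappa-a_0+b_0e^{-\kappa\tau}$. On $\R$ it is strictly convex and vanishes at $\pm1$, so $\Delta'(-1)<0<\Delta'(1)$. A nonreal root $\kappa=\xi+i\eta$ satisfies
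\[
|\kappa-a_0|=b_0e^{-\xi\tau},\qquad\eta=b_0e^{-\xi\tau}\sin\eta\tau .
\]
The first relation excludes $|\xi|\le1$, and determines $|\eta|$ from $\xi$. The second excludes $\xi>1$, because $b_0\tau e^{-\tau}<1$. A multiple root would equal the real number $a_0-1/\tau$. Finally, $\Delta(-1+\zeta/\tau)\to2(e^{-\zeta}-1)$ as $\tau\to\infty$, so there are nonreal roots tending to $-1$. Hence (H1) holds with $\lambda=1$ for large $\tau$, which we fix.

\emph{The loop and its adjoint.} Choose a smooth scalar function $q>0$ whose only critical point is a nondegenerate maximum at $0$, with
\[
q(t)=e^t\quad(t\ll0),\qquad q(t)=e^{-t}+\re e^{zt}\quad(t\gg0).
\]
For a number $\omega>0$, consider the adjoint solutions $\psi_-=e^t+\re e^{-zt}$ and $\psi_+=-\omega e^{-t}$ of the linear part. Choose a smooth function $K$ such that
\[
K(t)=t(t-\tau)^2\ \text{ on }[-\tau,3\tau],\qquad\dot K(t)=b_0\psi_\pm(t)\dot q(t-\tau)\ \text{ for }\pm t\gg0,
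\]
and $\dot K>0$ outside $[\tau/3,\tau]$. This is possible because the prescribed tails of $\dot K$ are positive. The difference $K(t+\tau)-K(t)$ equals $\tau t(3t-\tau)$ on $[-\tau,2\tau]$ and is positive elsewhere. Define $\psi$, $b$ and $a$, in this order, by
\begin{equation}\label{design}
\psi\dot q=K(t+\tau)-K(t),\qquad\dot K=-b\psi\,\dot q(t-\tau),\qquad\ddot q=a\dot q+b\,\dot q(t-\tau).
\end{equation}

The function $\psi$ is smooth. Its only zero is $\tau/3$; this zero is simple, and $\psi>0$ to its left. So $\dot K$ and $\psi\dot q(t-\tau)$ have the same sign and the same simple zeros $\tau/3$ and $\tau$. Hence $b$ is smooth and negative. Differentiating the first relation at $0$ and using $\dot K(\tau)=0$, we find $\ddot q(0)=b(0)\dot q(-\tau)$. Hence $a$ is smooth too. Differentiating it at a general $t$, we find
\[
\dot\psi(t)=-a(t)\psi(t)-b(t+\tau)\psi(t+\tau),
\]
which is the adjoint equation. For $\pm t\gg0$, the functions $\psi_\pm\dot q$ and $K(t+\tau)-K(t)$ have the same derivative and tend to $0$. Therefore $\psi=\psi_\pm$, $b=-b_0$ and $a=a_0$ there.

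\emph{The nonlinearity.} The curve $t\mapsto(q(t),q(t-\tau))$ is immersed. It is also injective: if $q(t_1)=q(t_2)$ with $t_1<0<t_2$, then $q(t_1-\tau)<q(t_2-\tau)$. We want a smooth $f(x,y)$ with $\partial_yf<0$ such that $f=\dot q$ and $\partial_yf=b$ along this curve. For small $|x|$, the function $a_0x-b_0y$ will do. Any other vertical line meets the curve in at most two points, and if there are two, then $\dot q>0$ at the lower one and $\dot q<0$ at the upper one. So such an $f$ exists in a thin strip around every vertical line. A partition of unity in $x$ alone preserves all the requirements, and gives $f$ on $\R^2$, linear near the origin. By \eqref{design}, $\partial_xf=a$ along the curve. Thus $q$ is a loop of \eqref{dde} with adjoint solution $\psi$.

\emph{The coefficients.} With $e_\kappa=(1,e^{-\kappa\tau})$, Lemma \ref{basic}(i) gives $C_u=-1$, $C_s=1$ and $C_z=\frac12$. The integrand of $D_\kappa$ is minus the derivative of
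\[
\psi(t)e^{\kappa t}+\int_t^{t+\tau}b(s)\psi(s)e^{\kappa(s-\tau)}ds .
\]
In the tails, a mode $e^{-\kappa't}$ of $\psi$ contributes $\Delta'(\kappa)$ to this expression if $\kappa'=\kappa$, and $0$ otherwise. Hence
\[
D_u=\omega\Delta'(1),\qquad D_s=\Delta'(-1),\qquad D_z=\tfrac12\Delta'(z)\neq0 .
\]
The loop is spiral, and it is balanced for $\omega=-\Delta'(-1)/\Delta'(1)>0$.

Three variations show that it is regular. Varying $\omega$ changes $a$ and $b$ only on a compact interval. It can be realized by a smooth variation of $f$ that preserves $q$ and the linear part, so it moves only the third component of $\Theta$. A bump added to $f$ near a point of the curve where $\psi\ne0$ moves $S$ but not the roots. Adding $\varepsilon x$ moves $\lambda_u+\lambda_s$ at the rate $1/\Delta'(1)+1/\Delta'(-1)$, which is nonzero because $\Delta'(1)+\Delta'(-1)=2-2\tau\coth\tau<0$.

\emph{Passage to polynomials.} Take a smooth family $f_\alpha$ as in Lemma \ref{persist}. On the box, approximate $f_\alpha(x,0)$ and $(-\partial_yf_\alpha)^{1/2}$ in $C^7$ by polynomials $Q_0(x,\alpha)$ and $Q_1(x,y,\alpha)$, with $Q_0(0,\alpha)=0$. For small $\delta>0$, the polynomial family
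\[
Q_0(x,\alpha)-\int_0^y\big(Q_1(x,s,\alpha)^2+\delta\big)\,ds
\]
is close to $f_\alpha$ and has negative $y$-derivative everywhere. Lemma \ref{persist} completes the proof.
\end{proof}

\begin{proposition}\label{ppde}
There is an equation as in Theorem \ref{main}(iv), satisfying \eqref{sym}, with a balanced spiral loop.
\end{proposition}
\begin{proof}
\emph{The linear part.} Consider the Lam\'e operator $\partial_x^2-2k^2{\rm sn}^2(x,k)$, and let $l$ be the least period of its potential. Its two largest antiperiodic eigenvalues are $-1$ and $-1-k^2$, with eigenfunctions ${\rm cn}$ and ${\rm sn}$. All the others are double (see \cite{MW}). By the min-max principle, the next one, $\Lambda$, is at least $-2k^2-(3\pi/l)^2$. Since $l\to\infty$ as $k\to1$, we can fix $k$ with $0<-1-k^2-\Lambda<k^2/4$.

Now add a small drift $c_0\partial_x$, $c_0>0$. Conjugation by $e^{c_0x/2}$ shows that the antiperiodic eigenvalues, increased by $c_0^2/4$, are the points where Hill's discriminant equals $-2\cosh(c_0l/2)$. At $\Lambda$ the discriminant has a nondegenerate local minimum with value $-2$. So $\Lambda$ splits into a simple nonreal pair. After adding a constant to the potential, we obtain (H1). The eigenfunctions $e_u,e_s$ are $C^1$-close to ${\rm cn},{\rm sn}$, whose Wronskian is ${\rm dn}>0$.

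\emph{A balanced loop.} For each $x$, the formula $(w,p)=u\,(e_u,e_u')+v\,(e_s,e_s')$ therefore defines coordinates $(u,v)$. Take a smooth Hamiltonian field $(\lambda u+N_1,-\lambda v+N_2)$ with a loop, where $N_1,N_2$ vanish near the origin. Following \cite{SF}, add to the linear equation the term
\[
N_1(u,v)e_u(x)+N_2(u,v)e_s(x).
\]
The resulting $f$ satisfies \eqref{sym}. By Lemma \ref{plane}, its loop $q(t,x)$ is balanced. For each $x$, the curve $t\mapsto(q,q_x)$ is embedded. We now vary $f$ in three ways, always respecting \eqref{sym}.

First, let $h(t,x)$ be smooth, antiperiodic in $x$ and compactly supported in $t$. Since the curves are embedded, there is a smooth $g$, vanishing on them and near $(w,p)=0$, with
\[
Dg(q)\xi=h\,W(\xi),\qquad W(\xi)=q_t\xi_x-q_{tx}\xi .
\]
Adding $\varepsilon g$ preserves $q$ and the roots. Normalize $\psi=e^{-\lambda t}\ell_u$ for $t\gg0$; then $D_u$ is preserved as well. For $\kappa=\lambda_s,z$, let $\xi_\kappa$ be the solution of the variational equation that equals $e^{\kappa t}e_\kappa$ for $t\ll0$. By \eqref{limits}, $D_\kappa$ is the constant value of $\psi(t)\xi_\kappa(t)$. Evaluating at large $t$ and using variation of constants, we get
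\[
\frac{dD_\kappa}{d\varepsilon}=\iint\psi\,h\,W(\xi_\kappa)\,dx\,dt .
\]
We claim that the derivatives of $D_s$, $\re D_z$ and $\im D_z$ are linearly independent functionals of $h$. Otherwise $\psi W(\xi)\equiv0$ for a nontrivial combination $\xi$ of $\xi_s$, $\re\xi_z$ and $\im\xi_z$. Fix $t\ll0$. Then $\psi(t,\cdot)\not\equiv0$ because $D_s\ne0$, and $q_t$ is a nonzero multiple of $e_u$. The eigenfunctions are analytic, so $\xi(t,\cdot)$ is a multiple of $e_u$. This contradicts the independence of $e_u,e_s,e_z,e_{\bar z}$. Thus these variations move the third component of $\Theta$ and $D_z$ arbitrarily, and fix the first two components.

Second, a bump near a point of the loop where $\psi\neq0$ moves $S$ but not the roots, and the term $\varepsilon w$ moves $\lambda_u+\lambda_s$. Hence the loop is regular, and $\{\Theta=0\}$ is a $C^1$ manifold near $f$.

Third, replace $q$ by $q+\varepsilon\zeta(t)\re(e^{zt}e_z)$. Here $\zeta$ rises smoothly from $0$ to $1$ on an interval after $q$ has entered for good the region where $f$ is linear. The new function fails to solve the equation only on that interval. As the curves are embedded, a smooth variation of $f$ away from $(w,p)=0$ makes it a solution. This variation moves $C_z$ and fixes the first two components of $\Theta$.

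Combining the first and third variations, we get a vector tangent to $\{\Theta=0\}$ along which both $C_z$ and $D_z$ have nonzero derivative. So a nearby smooth nonlinearity has a regular, balanced, spiral loop. The elements of $\mathcal F$ that are polynomials in $(w,p)$ and trigonometric polynomials in $x$ form a dense subspace. We apply Lemma \ref{persist} to an affine family in this subspace, and rescale $x$ and $t$ to make the length of the circle $2\pi$.
\end{proof}

This completes the proof of Theorem \ref{main}. Regularity of the loops also shows that the phenomenon cannot be removed by perturbing a family.

\begin{theorem}\label{families}
For \eqref{ode}--\eqref{sign} with $n\ge4$, and for \eqref{dde} with a suitable $\tau$, there is a nonempty open set of smooth families, over a closed ball in $\R^3$, each of which has a member with infinitely many hyperbolic attracting periodic orbits in a bounded set. Moreover, there are dissipative polynomial equations of both kinds with such orbits.
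\end{theorem}
\begin{proof}
Take the families of Lemma \ref{persist} through the examples of Propositions \ref{podes} and \ref{pdde}. Under a small perturbation the hyperbolic equilibrium persists, and a translation returns it to $0$ without changing the form of the equation. The first assertion follows from Lemma \ref{persist} and Proposition \ref{criterion}.

For the second, use the cubic family and the polynomial delay family constructed above. Subtract $x_i(x_i/R)^{2j}$ from $f_i$, or $x(x/R)^{2j}$ from $f(x,y)$. This preserves the feedback signs. It makes the equation dissipative once $2j+1$ exceeds the degree of the family. For $R$ large, it tends to $0$ in $\mathcal F$ as $j\to\infty$, so the first assertion applies.
\end{proof}

\begin{rem}
{\rm We have not treated $n=3$, where (H1) is impossible, and we have no bound for the degrees in Theorem \ref{main}(iii) and (iv). Our systems also need a self-activating component. If $\partial f_i/\partial x_i<0$ for all $i$, then \eqref{sign} rules out positive real eigenvalues at equilibria. So our results say nothing about the number of cycles of the Goodwin oscillator or the repressilator.}
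\end{rem}

\end{document}
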